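\documentclass[a4paper, 12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\ab}{\operatorname{ab}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[The local limit theorem on nilpotent Lie groups]{A short proof of the local limit theorem on nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Hough's local limit theorem for centered random walks on connected, simply connected nilpotent Lie groups under Cram\'er's condition, with the optimal rate and with uniformity over all two-sided translates. The argument uses convolution operators on $L^2$ in place of characteristic functions on the Lie algebra. It requires only a third moment, and it makes the secondary error term exponentially small.
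\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a centered probability measure on a connected, simply connected nilpotent Lie group $G$. When $\mu$ has a continuous density of compact support, Alexopoulos \cite{A02} showed that $\mu^{*N}$ is uniformly close to a heat kernel. Singular measures were treated on the Heisenberg group by Breuillard \cite{B05} and by Diaconis and Hough \cite{DH21}, and in arbitrary step by Hough \cite{H19}. The purpose of this article is to give a simpler proof of Hough's theorem.

Write $L_gR_hf(x)=f(gxh)$. The homogeneous norm $|x|$, the homogeneous dimension $D$, and the heat kernel $u_t$ of the sub-Laplacian $L_\mu$ are recalled in Section \ref{group_section}.

\begin{theorem}\label{main_theorem}
Let $G$ be a connected, simply connected nilpotent Lie group of homogeneous dimension $D$, and let $\mu$ be a Borel probability measure on $G$ with $\int |x|^3d\mu(x)<\infty$. Assume that the image $\mu_{\ab}$ of $\mu$ in $G/[G,G]$ has the following properties.
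\begin{enumerate}
\item[i.] (Centered) Its mean is $0$.
\item[ii.] (Cram\'er) $\limsup_{\xi\to\infty}|\hat\mu_{\ab}(\xi)|<1$.
\end{enumerate}
Then there is $c=c(\mu)>0$ such that, for all Lipschitz $f\in C_c(G)$, all $g,h\in G$ and all $N\geq1$,
\begin{equation}\label{main_estimate}
\left\langle L_gR_hf,\mu^{*N}\right\rangle=\left\langle L_gR_hf,u_N\right\rangle+O_\mu\left(\|f\|_1N^{-\frac{D+1}{2}}\right)+O_{\mu,f}\left(e^{-cN}\right).
\end{equation}
\end{theorem}

In \cite[Theorem 1]{H19} the last term is $O_{\mu,A,f}(N^{-A})$, and $O_{A,D}(1)$ homogeneous moments are assumed. Since $3D$ such moments imply $\int|x|^3d\mu<\infty$, Theorem \ref{main_theorem} contains that result.

\subsection{Discussion of method}
The earlier proofs for singular measures in arbitrary step \cite{H19}, \cite{BB25b} estimate the characteristic function of $\mu^{*N}$ on the Lie algebra. In \cite{H19} this involves expanding the product of $N$ increments in $U$-statistics, bounding their high moments, and treating a hierarchy of frequency ranges by rearranging the increments and applying the Gowers--Cauchy--Schwarz inequality. Large translates need a separate argument, and the main term comes from Alexopoulos' local limit theorem.

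None of these steps is used here. Apart from basic facts about nilpotent groups and diffusions, the one result quoted is H\"ormander's hypoellipticity theorem, in its qualitative form. Let $\Delta_N$ be the difference between $\mu^{*N}$ and a suitable heat kernel at time $N$. The proof has three parts.
\begin{enumerate}
\item By Taylor's formula, $\Delta_N$ is small as an operator on $L^2(G)$ once it has been smoothed by the heat kernel (Lemma \ref{Lindeberg_lemma}).
\item A vector whose norm is almost preserved by $\mu$ is almost invariant under $G$ (Lemma \ref{invariance_lemma}). This removes the smoothing, so that $\Delta_N\to0$ in operator norm. No rate is needed, which allows a soft argument.
\item Up to a density of size $O(N^{-(D+1)/2})$, one has $\Delta_{2N}=\Delta_N*\Delta_N$. By induction, $\Delta_N$ is the sum of such a density and a measure of exponentially small operator norm (Lemma \ref{decomposition_lemma}).
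\end{enumerate}
Every norm involved is invariant under translation on both sides, so the uniformity in $g$ and $h$ is automatic.

\subsection{Historical review}
The central limit theorem for centered walks on a general simply connected nilpotent Lie group is due to Cr\'epel and Raugi \cite{CR78}. B\'enard and Breuillard \cite{BB25a}, \cite{BB25b} proved central and local limit theorems for walks which need not be centered or satisfy Cram\'er's condition, a generality not attempted here. For centered walks their local theorem assumes a moment of order greater than $D+2$, and it restricts the size of one of $g,h$.

Several of the devices below are borrowed. Lifting to a free nilpotent group in order to rescale a hypoelliptic estimate is Varopoulos' method \cite[Chapter IV]{VSC92}. Part (1) is Lindeberg's replacement in the operator form of Trotter \cite{T59}; a replacement scheme is also used in \cite{H19} and \cite{BB25a}. Spectral gaps in unitary representations underlie Breuillard's proof on the Heisenberg group \cite{B05}. In part (2), the passage to a subgroup of full measure is familiar from the study of spectral gaps, see Bekka and Guivarc'h \cite{BG06}, and the idea of propagating Cram\'er's condition by multilinearity of commutators is taken from \cite{H19}. The induction in part (3) is in the tradition of Bergstr\"om's proof of the Berry--Esseen theorem \cite{B44}, and is carried out in a version of Eymard's Fourier algebra norm \cite{E64}.

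\section*{Notation and conventions}

Implied constants may depend on $G$ and $\mu$. Measures are finite and real, and an integrable function is identified with a measure by means of Haar measure, which is bi-invariant. The image of a measure $\alpha$ under inversion is $\check\alpha$.

Right translation $R_gF(x)=F(xg)$ is a unitary representation of $G$ on $L^2(G)$. Set $R_\alpha=\int R_g\,d\alpha(g)$, so that $R_{\alpha*\beta}=R_\alpha R_\beta$ and $R_\alpha^*=R_{\check\alpha}$. The operator norm on $L^2(G)$ is written $\|\cdot\|_{\op}$, and $\|\alpha\|_{\op}$ means $\|R_\alpha\|_{\op}$. Norms of expressions containing derivatives are computed on the dense subspace $C_c^\infty(G)$.

For a function $p$, define
\[
\|p\|_*=\inf\Big\{\sum_{i=1}^m\|a_i\|_2\|b_i\|_2:\ p=\sum_{i=1}^m a_i*b_i,\quad m\geq 1,\ a_i,b_i\in L^1\cap L^2\Big\},
\]
with $\inf\emptyset=\infty$. This satisfies the triangle inequality, and
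\begin{equation}\label{norm_rules}
\|p\|_\infty\leq\|p\|_*,\qquad \|\alpha*p\|_*\leq\|\alpha\|_{\op}\|p\|_*,\qquad \|p*\alpha\|_*\leq\|\alpha\|_{\op}\|p\|_*.
\end{equation}
The first inequality is Cauchy--Schwarz. The others hold because $a*\alpha=R_\alpha^*a$ and $\alpha*a=(R_\alpha\check a)^\vee$ both have $L^2$ norm at most $\|\alpha\|_{\op}\|a\|_2$.

\section{Nilpotent Lie groups}\label{group_section}

For background see \cite{CG90}. The exponential map identifies $G$ with its Lie algebra $\fg$, of dimension $q$, and Haar measure with Lebesgue measure. Elements of $\fg$ also act on functions as left-invariant vector fields. Let $G=G_1\supset\cdots\supset G_{s+1}=\{\id\}$ be the lower central series, with Lie algebras $\fg_n$. Modulo $G_{n+1}$, the commutator
\[
[g_1,\dots,g_n]=[\cdots[[g_1,g_2],g_3],\dots,g_n]
\]
is a homomorphism in each variable, and its values generate the abelian group $G_n/G_{n+1}$. For $n=1$ the commutator is read as $g_1$.

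Fix a Euclidean norm $\|\cdot\|$ on $\fg$ and subspaces $\fa_n$ with $\fg_n=\fa_n\oplus\fg_{n+1}$. Write $x=\sum_n x^{(n)}$ with $x^{(n)}\in\fa_n$, so that $x\mapsto x^{(1)}$ is the abelianization map. Set
\[
d_n=\dim\fa_n,\qquad D=\sum_n nd_n,\qquad |x|=\max_n\|x^{(n)}\|^{1/n}.
\]

\subsection{Heat kernel and approximating semigroup}\label{heat_section}
From now on $\mu$ satisfies the hypotheses of Theorem \ref{main_theorem}. The covariance of $\mu_{\ab}$ is non-degenerate, since otherwise $\hat\mu_{\ab}=1$ on a line. The sub-Laplacian of $\mu$ therefore has the form\footnote{The formula in \cite{H19} is written in a basis, and its drift has a further term involving the off-diagonal covariances. That term vanishes in a basis which diagonalizes the covariance. In other bases it should be omitted when exponential coordinates of the first kind are used, since a symmetric measure has no drift; compare \cite[Section 1.1]{BB25a}.}
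\[
L_\mu=-\int\Big(\tfrac12\big(x^{(1)}\big)^2+x^{(2)}\Big)d\mu(x)=-\sum_{i=1}^{d_1}Y_i^2-Y_0,
\]
where $Y_1,\dots,Y_{d_1}$ is a basis of $\fa_1$ and $Y_0\in\fa_2$. The heat kernel $u_t$ is the law of the diffusion
\[
dx_t=\sqrt2\sum_{i=1}^{d_1} Y_i(x_t)\circ dB^i_t+Y_0(x_t)\,dt,\qquad x_0=\id.
\]
The following facts are standard, and hold for any drift $Y_0\in\fg$, see \cite{H56}. The laws $u_t$ form a convolution semigroup, and $\check u_t$ is the semigroup with drift $-Y_0$. For $F\in C_c^\infty(G)$, the function $w=R_{u_t}F$ is a smooth solution of $(\partial_t+L_\mu)w=0$ with initial value $F$.

The coordinates of $x_t$ are iterated stochastic integrals, and so have moments of all orders. In particular, $x_t^{(1)}$ is a Brownian motion with the covariance of $\mu_{\ab}$, while $x_t^{(2)}-tY_0$ is a linear combination of L\'evy areas and has mean zero. Hence
\begin{equation}\label{heat_admissible}
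\text{$u_1$ satisfies the hypotheses of Theorem \ref{main_theorem}, and }L_{u_1}=L_\mu.
\end{equation}

It is convenient to alter the drift so that scaling becomes available. Let $\ff=\ff_1\oplus\cdots\oplus\ff_s$ be the free nilpotent Lie algebra of step $s$ on generators $\tilde Y_1,\dots,\tilde Y_{d_1}$, graded by degree and identified with its group. The homomorphism $\pi:\ff\to\fg$ defined by $\pi\tilde Y_i=Y_i$ maps $\ff_n\oplus\cdots\oplus\ff_s$ onto $\fg_n$. Choose $\tilde Y_0\in\ff_2$ with $\pi\tilde Y_0\equiv Y_0\bmod\fg_3$, and set
\[
\tilde\cL=-\sum_{i=1}^{d_1}\tilde Y_i^2-\tilde Y_0,\qquad \cL=-\sum_{i=1}^{d_1}Y_i^2-\pi\tilde Y_0.
\]
Thus $\cL-L_\mu\in\fg_3$. Let $v_t$ be the heat kernel of $\cL$, and write
\[
T=R_\mu,\qquad P_t=R_{v_t},\qquad \Delta_N=\mu^{*N}-v_N.
\]

\subsection{Estimates for the semigroup}
H\"ormander's theorem \cite[Theorem 1.1]{H67} states that if smooth real vector fields $V_0,\dots,V_d$ and their iterated brackets span the tangent space at every point of an open set, then every distribution $w$ on that set satisfying $(V_0+\sum_{i\geq1}V_i^2)w=0$ is smooth.

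\begin{lemma}\label{heat_lemma}
For $t\geq1$ one has $\|v_t\|_*\ll t^{-D/2}$ and, for any $Z_i\in\fg_{n_i}$,
\begin{equation}\label{derivative_bound}
\|Z_1\cdots Z_mP_t\|_{\op}\ll_m\prod_{i=1}^m\|Z_i\|\,t^{-n_i/2}.
\end{equation}
\end{lemma}

\begin{proof}
Choose a basis of each $\ff_n$ whose first $d_n$ members project to a basis of $\fg_n/\fg_{n+1}$. Let $Q\subset\ff$ be the open unit cube about $0$ in these coordinates, and let $\Omega=(0,2)\times Q$. The solutions of $(\partial_\tau+\tilde\cL)w=0$ in $L^1(\Omega)$ form a Banach space. By H\"ormander's theorem with $V_0=\tilde Y_0-\partial_\tau$ and $V_i=\tilde Y_i$, this space lies in $C^\infty(\Omega)$, and the inclusion is continuous by the closed graph theorem. So, if $Z$ is a product of homogeneous elements of $\ff$ of total degree $k\geq0$, every such solution satisfies $|Zw(1,0)|\ll_Z\int_\Omega|w|$.

For $t>0$ let $\pi_t:\ff\to\fg$ be the homomorphism equal to $t^{n/2}\pi$ on $\ff_n$. Given $F\in C_c^\infty(G)$ and $x\in G$, the function $w(\tau,y)=P_{t\tau}F(x\pi_t(y))$ is a solution. Therefore
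\begin{equation}\label{mean_value}
t^{k/2}\left|\pi(Z)P_tF(x)\right|\ll_Z\int_0^2\int_Q\left|P_{t\tau}F(x\pi_t(y))\right|dy\,d\tau.
\end{equation}
Taking $L^2$ norms in $x$ gives $\|\pi(Z)P_t\|_{\op}\ll_Zt^{-k/2}$. Since $\fg_n$ is spanned by images of basis vectors of degree at least $n$, (\ref{derivative_bound}) follows by multilinearity.

Now let $y$ be uniform in $Q$, and condition on all of its coordinates except the first $d_n$ in each degree $n$. Then $\pi_t(y)$ is uniform in a parallelepiped in $\fg$ whose volume is a positive constant times $t^{D/2}$. Thus $\pi_t(y)$ has density $O(t^{-D/2})$. As $P_{t\tau}$ is a contraction on $L^1$, the case $Z=1$, $x=\id$ of (\ref{mean_value}) gives $|\langle F,v_t\rangle|\ll t^{-D/2}\|F\|_1$. Hence $\|v_t\|_\infty\ll t^{-D/2}$ for all $t>0$, and
\[
\|v_t\|_*\leq\|v_{t/2}\|_2^2\leq\|v_{t/2}\|_\infty\ll t^{-D/2}.\qedhere
\]
\end{proof}

\section{Almost invariant vectors}

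Let $\nu=\check\mu*\mu$. Cram\'er's condition is used in the form
\begin{equation}\label{cramer}
\omega(\xi):=\int\big|e^{2\pi i\xi\cdot h^{(1)}}-1\big|^2d\nu(h)=2-2|\hat\mu_{\ab}(\xi)|^2\gg\min(1,\|\xi\|^2).
\end{equation}
For $\|\xi\|$ at least a constant $M$ this is the hypothesis. For smaller $\xi\neq0$ it follows from $\omega(k\xi)\leq k^2\omega(\xi)$ with $k=\lceil M/\|\xi\|\rceil$.

\begin{lemma}\label{invariance_lemma}
Let $F_j$ be a sequence in the unit ball of $L^2(G)$ such that $\|F_j\|_2^2-\|TF_j\|_2^2\to0$. Then $\|R_gF_j-F_j\|_2\to0$ for every $g\in G$.
\end{lemma}

\begin{proof}
The functions $\ell_j(g)=\|R_gF_j-F_j\|_2$ are continuous, bounded by $2$, and satisfy $\ell_j(g^{-1})=\ell_j(g)$ and $\ell_j(gh)\leq\ell_j(g)+\ell_j(h)$. Since $R_\nu=T^*T$,
\[
\int\ell_j^2\,d\nu=2\|F_j\|_2^2-2\|TF_j\|_2^2\to0.
\]
Every subsequence thus has a further subsequence along which $\ell_j\to0$ almost everywhere for $\nu$, and it suffices to prove the lemma for such a sequence. Then
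\[
H=\{g\in G:\ell_j(g)\to0\}
\]
is a Borel subgroup with $\nu(H)=1$, and the goal is $H=G$.

\medskip
\noindent\emph{Claim. Suppose $G_{n+1}\subset H$. Let $\psi:G\to G_n$ be a continuous map which is a homomorphism modulo $G_{n+1}$. If $\psi(H)\subset H$, then $\psi(G)\subset H$.}
\medskip

To prove this, let $B\subset\fa_1$ be a ball about $0$. Define $W_j:\fa_1\to L^2(G)$ and $E_j:G\to[0,4]$ by
\[
W_j(x)=\frac{\mathbf 1_B(x)}{\meas(B)^{1/2}}R_{\psi(x)}F_j,\qquad E_j(g)=\int_{\fa_1}\big\|W_j(x+g^{(1)})-W_j(x)\big\|_2^2\,dx.
\]
By (\ref{cramer}), for each $g$ there is a constant $C_g$ such that $|e^{2\pi i\xi\cdot g^{(1)}}-1|^2\leq C_g\,\omega(\xi)$ for all $\xi$. Plancherel's theorem on $\fa_1$ turns this into
\begin{equation}\label{abelian_gap}
E_j(g)\leq C_g\int E_j(h)\,d\nu(h).
\end{equation}

Modulo $G_{n+1}$ the map $\psi$ factors through the abelianization, so $\psi(x)^{-1}\psi(x+g^{(1)})=\psi(g)z$ for some $z=z(x,g)\in G_{n+1}$. As $\ell_j(z)\to0$, for fixed $x$ and $g$ one has
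\[
\big\|R_{\psi(x+g^{(1)})}F_j-R_{\psi(x)}F_j\big\|_2=\ell_j(\psi(g)z)=\ell_j(\psi(g))+o(1).
\]
Let $\theta(g)$ be the proportion of $x\in B$ for which $x+g^{(1)}\in B$. By dominated convergence,
\[
E_j(g)=\theta(g)\,\ell_j(\psi(g))^2+2(1-\theta(g))\|F_j\|_2^2+o(1).
\]
In particular, $\limsup_jE_j(h)\leq2(1-\theta(h))$ for $h\in H$. Since $\nu(H)=1$ and $E_j\leq 4$, Fatou's lemma and (\ref{abelian_gap}) give
\[
\theta(g)\limsup_j\ell_j(\psi(g))^2\leq2C_g\int(1-\theta(h))\,d\nu(h).
\]
As the radius of $B$ tends to infinity, $\theta\to1$ pointwise while $C_g$ is unchanged. Hence $\psi(g)\in H$, which proves the claim.

Now suppose $G_{n+1}\subset H$, as is the case for $n=s$. The commutator $[g_1,\dots,g_n]$ lies in $H$ when all of the $g_i$ do. By the claim, applied in the first variable, this remains true when $g_1$ is an arbitrary element of $G$. Applying the claim in the second variable frees $g_2$ as well, and after $n$ applications every $[g_1,\dots,g_n]$ lies in $H$. These elements generate $G_n$ modulo $G_{n+1}$, so $G_n\subset H$. Descending to $n=1$ gives $H=G$.
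\end{proof}

\section{Proof of Theorem \ref{main_theorem}}

The first lemma compares the walk with the diffusion after smoothing.

\begin{lemma}\label{Lindeberg_lemma}
Uniformly in $N\geq0$ and $t\geq1$,
\[
\|\Delta_N*v_t\|_{\op}+\|v_t*\Delta_N\|_{\op}\ll t^{-1/2}.
\]
\end{lemma}

\begin{proof}
Given $x\in G$, put $\lambda=|x|/\sqrt t$. By Lemma \ref{heat_lemma}, $\|x^{(n_1)}\cdots x^{(n_m)}P_t\|_{\op}\ll_m\lambda^{n_1+\cdots+n_m}$. It follows that
\begin{equation}\label{taylor}
\Big\|\Big(R_x-1-x^{(1)}-x^{(2)}-\tfrac12\big(x^{(1)}\big)^2\Big)P_t\Big\|_{\op}\ll\lambda^3.
\end{equation}
Indeed, if $\lambda\geq1$ then each term is $O(\lambda^2)$. If $\lambda<1$, use Taylor's formula
\[
R_x=1+x+\tfrac12x^2+\tfrac12\int_0^1(1-\tau)^2R_{\tau x}\,x^3\,d\tau
\]
and expand the vector field $x$ as $\sum_n x^{(n)}$. The terms which remain in (\ref{taylor}) all have $n_1+\cdots+n_m\geq3$.

Since $\mu$ is centered and has a third moment, integrating (\ref{taylor}) shows that the first term on the right of
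\[
(T-P_1)P_t=(T-1+L_\mu)P_t+(\cL-L_\mu)P_t-(P_1-1+\cL)P_t
\]
has norm $O(t^{-3/2})$. By Lemma \ref{heat_lemma} so do the other two, because $\cL-L_\mu\in\fg_3$ and $(P_1-1+\cL)P_t=\int_0^1(1-\tau)\cL^2P_{t+\tau}\,d\tau$. Hence
\[
\big\|(T^N-P_N)P_t\big\|_{\op}=\Big\|\sum_{j=0}^{N-1}T^{N-1-j}(T-P_1)P_{t+j}\Big\|_{\op}\ll\sum_{j\geq0}(t+j)^{-3/2}\ll t^{-1/2}.
\]
This bounds $\Delta_N*v_t$. Inversion is the map $x\mapsto-x$, so $L_{\check\mu}$ is obtained from $L_\mu$ by reversing the drift. The same argument therefore applies to $\check\mu$ and $\check v_t$, and taking adjoints bounds $v_t*\Delta_N$.
\end{proof}

The smoothing is removed by inserting it at a time when the walk loses little $L^2$ norm.

\begin{lemma}\label{convergence_lemma}
As $N\to\infty$, $\|\Delta_N\|_{\op}\to0$.
\end{lemma}

\begin{proof}
Let $F_N$ be any sequence of unit vectors in $L^2(G)$. The numbers $\|T^kF_N\|_2^2-\|T^{k+1}F_N\|_2^2$, $0\leq k<N$, are non-negative with sum at most $1$. Choose $k=k(N)$ for which this number is at most $1/N$. For fixed $t\geq1$, Lemma \ref{invariance_lemma} and dominated convergence give
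\[
\big\|(1-P_t)T^kF_N\big\|_2\leq\int\big\|(1-R_g)T^kF_N\big\|_2\,dv_t(g)\to0.
\]
Write
\begin{align*}
T^N-P_N={}&T^{N-k}(1-P_t)T^k+(T^{N-k}-P_{N-k})P_tT^k\\
&+P_{N-k}P_t(T^k-P_k)+(P_{N+t}-P_N).
\end{align*}
The second and third terms have norm $O(t^{-1/2})$ by Lemma \ref{Lindeberg_lemma}. The fourth equals $-\int_N^{N+t}\cL P_\tau\,d\tau$, and has norm $O(t/N)$ by Lemma \ref{heat_lemma}. Thus $\limsup_N\|(T^N-P_N)F_N\|_2\ll t^{-1/2}$. Since $t$ and the $F_N$ are arbitrary, the lemma follows.
\end{proof}

This qualitative statement improves itself to the optimal rate. Set $\gamma=\frac{D+1}{2}$.

\begin{lemma}\label{decomposition_lemma}
There is $\kappa>0$ such that, for all sufficiently large $N$, $\Delta_N=p_N+r_N$, where the function $p_N$ and the measure $r_N$ satisfy
\[
\|p_N\|_\infty\ll N^{-\gamma},\qquad \|r_N\|_{\op}\leq e^{-\kappa N}.
\]
\end{lemma}

\begin{proof}
For $N\geq4$ let $a=\lfloor N/2\rfloor$ and $b=\lceil N/2\rceil$, so that $a,b\geq N/3$. Expanding $\mu^{*N}=(v_a+\Delta_a)*(v_b+\Delta_b)$ gives
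\[
\Delta_N=m_N+\Delta_a*\Delta_b,\qquad m_N=\Delta_a*v_b+v_a*\Delta_b.
\]
By (\ref{norm_rules}) and Lemmas \ref{heat_lemma} and \ref{Lindeberg_lemma}, there is a constant $C$ such that
\[
\|m_N\|_*\leq\|\Delta_a*v_{b/2}\|_{\op}\|v_{b/2}\|_*+\|v_{a/2}\|_*\|v_{a/2}*\Delta_b\|_{\op}\leq CN^{-\gamma}.
\]
Let $\epsilon=3^{-\gamma}/4$. By Lemma \ref{convergence_lemma}, fix $K\geq2$ such that $\|\Delta_N\|_{\op}\leq\epsilon$ for all $N\geq K$. A decomposition satisfying
\[
\|p_N\|_*\leq2CN^{-\gamma},\qquad\|r_N\|_{\op}\leq\epsilon^{\max(1,\,N/(2K))}
\]
is now constructed by induction on $N\geq K$. This suffices, by (\ref{norm_rules}).

For $K\leq N<2K$ take $p_N=0$ and $r_N=\Delta_N$. For $N\geq2K$ one has $K\leq a,b<N$ and $\Delta_a*\Delta_b=\Delta_a*p_b+p_a*r_b+r_a*r_b$, so take
\[
p_N=m_N+\Delta_a*p_b+p_a*r_b,\qquad r_N=r_a*r_b.
\]
Then $\|r_N\|_{\op}\leq\epsilon^{N/(2K)}$ and, by (\ref{norm_rules}),
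\[
\|p_N\|_*\leq CN^{-\gamma}+2\epsilon\cdot2C(N/3)^{-\gamma}=2CN^{-\gamma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_theorem}]
Bounded values of $N$ are absorbed in the last term of (\ref{main_estimate}), so let $N$ be large. For a measure $\alpha$ write $\alpha'=\delta_g*\alpha*\delta_h$. Then
\[
\langle L_gR_hf,\Delta_N\rangle=\langle f,\Delta_N'\rangle,\qquad \|p_N'\|_\infty=\|p_N\|_\infty,\qquad\|r_N'\|_{\op}=\|r_N\|_{\op}.
\]
Let $\sigma$ be the uniform probability density on the ball $\|y\|\leq\eta$, where $0<\eta\leq1$, and put $f_\eta(x)=\int\sigma(y)f(yx)\,dy$. Then $\|f_\eta\|_1\leq\|f\|_1$ and $\langle f_\eta,\alpha\rangle=\int\sigma(y)R_\alpha f(y)\,dy$. Since $f$ is Lipschitz and has compact support, $\|f-f_\eta\|_\infty\ll_f\eta$. As $\Delta_N'$ has total variation at most $2$, Lemma \ref{decomposition_lemma} gives
\begin{align*}
|\langle f,\Delta_N'\rangle|&\leq2\|f-f_\eta\|_\infty+|\langle f_\eta,p_N'\rangle|+|\langle f_\eta,r_N'\rangle|\\
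&\leq O_f(\eta)+\|f\|_1\|p_N\|_\infty+\|\sigma\|_2\|r_N\|_{\op}\|f\|_2\\
&=O\left(\|f\|_1N^{-\gamma}\right)+O_f\left(\eta+\eta^{-q/2}e^{-\kappa N}\right).
\end{align*}
The choice $\eta=e^{-\kappa N/q}$ proves (\ref{main_estimate}) with $v_N$ in place of $u_N$.

By (\ref{heat_admissible}), what has just been proved applies also to the measure $u_1$, with the same semigroup $v_t$. Since $u_1^{*N}=u_N$, subtracting the two estimates gives (\ref{main_estimate}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{A02} G.~K. Alexopoulos. Centered densities on Lie groups of polynomial volume growth. \emph{Probab. Theory Related Fields} 124 (2002), 112--150.

\bibitem{BG06} B. Bekka and Y. Guivarc'h. A spectral gap property for random walks under unitary representations. \emph{Geom. Dedicata} 118 (2006), 141--155.

\bibitem{BB25a} T. B\'enard and E. Breuillard. The central limit theorem on nilpotent Lie groups. \emph{Ann. Probab.} 53 (2025), 668--719. arXiv:2302.06024.

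\bibitem{BB25b} T. B\'enard and E. Breuillard. Local limit theorems for random walks on nilpotent Lie groups. \emph{Probab. Theory Related Fields} (2025), 875--947. arXiv:2304.14551.

\bibitem{B44} H. Bergstr\"om. On the central limit theorem. \emph{Skand. Aktuarietidskr.} 27 (1944), 139--153.

\bibitem{B05} E. Breuillard. Local limit theorems and equidistribution of random walks on the Heisenberg group. \emph{Geom. Funct. Anal.} 15 (2005), 35--82.

\bibitem{CG90} L. Corwin and F.~P. Greenleaf. \emph{Representations of nilpotent Lie groups and their applications, Part I}. Cambridge University Press, 1990.

\bibitem{CR78} P. Cr\'epel and A. Raugi. Th\'eor\`eme central limite sur les groupes nilpotents. \emph{Ann. Inst. H. Poincar\'e Sect. B} 14 (1978), 145--164.

\bibitem{DH21} P. Diaconis and R. Hough. Random walk on unipotent matrix groups. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 54 (2021), 587--625.

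\bibitem{E64} P. Eymard. L'alg\`ebre de Fourier d'un groupe localement compact. \emph{Bull. Soc. Math. France} 92 (1964), 181--236.

\bibitem{H67} L. H\"ormander. Hypoelliptic second order differential equations. \emph{Acta Math.} 119 (1967), 147--171.

\bibitem{H19} R. Hough. The local limit theorem on nilpotent Lie groups. \emph{Probab. Theory Related Fields} 174 (2019), 761--786. Statements are cited from the preprint arXiv:1801.02530.

\bibitem{H56} G.~A. Hunt. Semi-groups of measures on Lie groups. \emph{Trans. Amer. Math. Soc.} 81 (1956), 264--293.

\bibitem{T59} H.~F. Trotter. An elementary proof of the central limit theorem. \emph{Arch. Math.} 10 (1959), 226--234.

\bibitem{VSC92} N.~Th. Varopoulos, L. Saloff-Coste and T. Coulhon. \emph{Analysis and geometry on groups}. Cambridge University Press, 1992.

\end{thebibliography}

\end{document}
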